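\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Rint}{\mathcal R^{\mathrm{int}}_{N,\alpha}}
\newcommand{\Rni}{\mathcal R^{\mathrm{ni}}_{N,\alpha}}
\newcommand{\Rst}{\mathcal R^{*}_{N,\alpha}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{The exact privacy cost for dependent Gaussian data:\\
spectral density estimation under fully interactive\\ local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
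\maketitle

\begin{abstract}
We consider the estimation of the spectral density of a stationary Gaussian
process whose $N$ observations are held by different users, each protected by
$\alpha$-local differential privacy. Over Sobolev classes of smoothness $s>1/2$,
the minimax risk is known up to constants for non-interactive and sequentially
interactive mechanisms. We find its exact asymptotic value, over all fully
interactive protocols and for every $s>0$. It is given by Pinsker's formula with
sample size $N\kappa_\alpha^2$, where $\kappa_\alpha$ is the largest Fisher
information that one private release can carry about a Gaussian mean. For
$\alpha\le1.04$ it is attained without interaction. The formula is proved under
one explicit condition, which always holds for small $\alpha$, and we show that
the condition cannot be dropped. The rate is obtained with no condition. The
lower bound comes from an inequality, with optimal constant, for the Fisher
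information that a private transcript contains about a covariance matrix. The
same inequality settles the open problem of the pointwise minimax rate.
\end{abstract}

\noindent\textbf{Keywords:} local differential privacy; interactive protocols;
spectral density estimation; Pinsker constant; Fisher information.

\section{Introduction}\label{sec:intro}

\textit{Dependence and privacy.}
When readings taken at successive times belong to different people, no
participant can observe the dependence between them. Under local differential
privacy (LDP), it must be recovered from values that have each been randomized.
Issartel and Roueff~\cite{IR} showed that, for a Gaussian time series, this
reduces the sample size from $N$ to the order of $N\alpha^4$. We compute this cost
exactly, and we allow the users to communicate publicly in any way.

\paragraph{Spectral density estimation problem.}
Let $(X_t)_{t\in\Z}$ be a centered stationary Gaussian process with spectral
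density $f$, autocovariances
$\gamma_f(h)=\int_{-\pi}^{\pi}e^{ih\lambda}f(\lambda)\,d\lambda$ and
autocorrelations $\rho_f=\gamma_f/\gamma_f(0)$. We use the class of~\cite{IR},
\[
\F=\F(C_0,C_1,s)=\Big\{f:\ C_0^{-1}\le\gamma_f(0)\le C_0,\quad
\sum_{h\ne0}|h|^{2s}\rho_f(h)^2\le C_1^2\Big\},
\]
with $C_0\ge1$ and $C_1>0$, but we allow any $s>0$. For $s\le1/2$ it contains
unbounded densities and non-summable correlations.

\paragraph{Local differential privacy.}
User $i\in[N]=\{1,\dots,N\}$ holds $X_i$. A \emph{protocol} runs for an arbitrary
finite number $T$ of rounds. In round $k$, a user $i_k$ is selected as a
measurable function of the earlier messages $Z_{1:k-1}$, and publishes
$Z_k\sim K_k(\cdot\mid X_{i_k},Z_{1:k-1})$. Here $K_k$ is a Markov kernel into a
standard Borel space. A user may speak many times, and a round whose kernel
ignores the data provides public randomness. Let $K(\cdot\mid x)$ be the law of
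the transcript $Z=Z_{1:T}$ given $X_{1:N}=x$. The protocol is $\alpha$-LDP if
\begin{equation}\label{eq:ldp}
K(\cdot\mid x)\le e^\alpha K(\cdot\mid x')\qquad
\text{whenever $x,x'\in\R^N$ differ in one coordinate.}
\end{equation}
This is the \emph{fully interactive} model of~\cite{JMNR}. It contains the
\emph{sequentially interactive} mechanisms, where $T=N$ and $i_k=k$. These contain
the \emph{non-interactive} ones, where in addition $K_k$ ignores $Z_{1:k-1}$.

\paragraph{Minimax risk.}
With $\|\cdot\|$ the norm of $L^2([-\pi,\pi])$, put
\[
\Rint=\inf_K\ \inf_{\hat f}\ \sup_{f\in\F}\ \E_{f,K}\|\hat f(Z)-f\|^2,
\]
where $K$ ranges over all $\alpha$-LDP protocols. Define $\Rni\ge\Rint$ in the same
way with non-interactive $K$.

\paragraph{Benchmarks and contributions.}
\textit{Known results.}
Without privacy, exact constants go back to Pinsker~\cite{Pin} for the white noise
model, and to Efroimovich and Pinsker~\cite{EP} and Golubev~\cite{Gol} for spectral
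densities. The private problem was introduced by Kroll~\cite{Kro}. For $s>1/2$,
Issartel and Roueff~\cite{IR} proved that $\Rni$ has the order
\begin{equation}\label{eq:rate}
1\wedge\big[(\alpha^4\wedge1)N\big]^{-2s/(2s+1)}.
\end{equation}
Faster rates under sequential interaction were announced in~\cite{BKK}. Issartel,
Ly and Roueff~\cite{ILR} refuted them by extending~\eqref{eq:rate} to sequentially
interactive mechanisms. Theirs is the strongest earlier result that we know of.

\smallskip
\textit{Open questions.}
These bounds hold up to unspecified constants. For fixed $\alpha$ they therefore
do not measure the effect of privacy, as noted in~\cite[Remark~2]{ILR}. They also
do not cover protocols that return to a user, which in other problems can be much
more powerful than sequential ones~\cite{JMNR}. Finally, they exclude $s\le1/2$.

\smallskip
\textit{Contributions.}
We prove that~\eqref{eq:rate} is the minimax rate over fully interactive protocols
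for every $s>0$. We then find the exact asymptotic risk whenever
$2sC_1^2\tanh^4(\alpha/2)\le1$. This covers every class $\F$ when $\alpha$ is
small, and every $\alpha$ when $2sC_1^2\le1$. The same formula is false for some
larger values of the parameters, and there we do not determine the constant. We
also obtain the pointwise minimax rate, which was left open in~\cite{IR} even for
non-interactive mechanisms.

\paragraph{Further related literature.}
\textit{Interactive protocols.}
The likelihood of a transcript factorizes over users. This standard fact underlies
lower bounds for independent data such as~\cite{DR,JMNR,LCH}. Kairouz, Oh and
Viswanath~\cite{KOV15} used it to show that randomized response is optimal among
interactive protocols when each user holds one bit.
Proposition~\ref{prop:multi} below is in the same spirit, for Gaussian inputs.

\smallskip
\textit{Efficiency under LDP.}
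Steinberger~\cite{Ste} developed an efficiency theory for i.i.d.\ parametric
models, based on two-stage procedures. Kalinin and Steinberger~\cite{KS} solved
the Gaussian location problem for $\alpha\le1.04$ by duality in the linear program
of~\cite{KOV16}. We borrow both the two-stage design and the use of a dual
solution. Our new step is to apply a dual solution to all users of an interactive
protocol at once.

\paragraph{Organization of the paper.}
Section~\ref{sec:main} contains the main results and the estimator.
Section~\ref{sec:related} treats related problems, and Section~\ref{sec:tools}
states the tools. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and
upper bounds. The remaining proofs are in the appendices.

\section{Exact minimax risk for spectral density estimation}\label{sec:main}

Let $U\sim\mathcal N(0,1)$, and set
\[
\tau=\tanh(\alpha/2),\qquad
\kappa=\kappa_\alpha=\sup\ \E\big[\E[U\mid Z]^2\big],\qquad n=N\kappa^2,
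\]
where the supremum is over all outputs $Z$ of $\alpha$-LDP kernels applied to $U$.
Thus $\kappa$ is the largest private Fisher information in the model
$\mathcal N(\theta,1)$. We have
\begin{equation}\label{eq:kappa}
\tfrac2\pi\tau^2\le\kappa\le\tau^2\quad\text{for all }\alpha,
\qquad\qquad
\kappa=\tfrac2\pi\tau^2\quad\text{for }\alpha\le1.04.
\end{equation}
The inequalities are part of Lemma~\ref{lem:kernel}, and the equality is
\cite[Theorem~1]{KS}. In particular, $n$ is of order $(\alpha^4\wedge1)N$. Put
$\beta=2s/(2s+1)$, $R=C_1^2/2$, and
\[
P_s=(2s+1)^{1-\beta}\Big(\frac s{s+1}\Big)^{\beta},\qquad
r_n=P_sR^{1-\beta}n^{-\beta},\qquad
\Rst=\frac{C_0^2}{\pi}\,r_n .
\]
Unless stated otherwise, $c$ and $C$ are positive constants depending only on
$(C_0,C_1,s)$.

\begin{theorem}\label{thm:main}
Let $C_0\ge1$, $C_1>0$ and $s>0$.
\begin{enumerate}[label=(\roman*)]
\item For all $N\ge2$ and $\alpha>0$,
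\[
c\,(1\wedge n^{-\beta})\le\Rint\le\Rni\le C\,(1\wedge n^{-\beta}).
\]
\item As $n\to\infty$, uniformly in $\alpha>0$,
\[
1-o(1)\ \le\ \frac{\Rint}{\Rst}\ \le\ \max\big\{1,\ \beta(1+C_1^2\tau^4)\big\}+o(1).
\]
In particular, $\Rint\sim\Rst$ whenever $2sC_1^2\tau^4\le1$.
\item For $\alpha\le1.04$, part (ii) also holds with $\Rni$ in place of $\Rint$.
\end{enumerate}
\end{theorem}

For example, if $\alpha\to0$ and $N\alpha^4\to\infty$, then for every
$(C_0,C_1,s)$,
\[
\Rni\ \sim\ \Rint\ \sim\ \frac{C_0^2}{\pi}\,P_s
\Big(\frac{C_1^2}{2}\Big)^{\frac1{2s+1}}
\Big(\frac{4\pi^2}{N\alpha^4}\Big)^{\frac{2s}{2s+1}}.
\]
In this regime, interaction does not even improve the leading constant.

\subsection{The $\kappa^2$ privacy cost: minimax lower bound}

For an $\alpha$-LDP protocol $K$, a positive definite matrix $\Sigma$ and a
symmetric matrix $G$, let $I_K(\Sigma;G)$ be the Fisher information of the
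transcript at $\theta=0$ in the model
$X_{1:N}\sim\mathcal N(0,\Sigma+\theta G)$.

\begin{theorem}\label{thm:info}
Let $\Sigma\succeq a\,\mathrm{Id}$ with $a>0$, and let $G$ be symmetric with zero
diagonal. For every $\alpha>0$ and every $\alpha$-LDP protocol $K$,
\[
I_K(\Sigma;G)\ \le\ \frac{\kappa^2}{a^2}\sum_{i<j}G_{ij}^2 .
\]
If $\Sigma=a\,\mathrm{Id}$, the right-hand side is the supremum of
$I_K(\Sigma;G)$ over non-interactive mechanisms.
\end{theorem}

Each of the two users involved in a covariance thus contributes exactly one factor
$\kappa$. The KL bounds of~\cite{IR,ILR} concern a perturbation of a single lag,
whereas here $G$ may involve all lags. If $f\ge a/(2\pi)$, its covariance matrix
satisfies $\Sigma\succeq a\,\mathrm{Id}$. The information in the direction that
moves $\gamma_f(h)$ at speed $e_h$, $h\ge1$, is therefore at most
\begin{equation}\label{eq:toeplitz}
\frac{\kappa^2}{a^2}\sum_{h\ge1}(N-h)_+\,e_h^2\ \le\ \frac n{a^2}\sum_{h\ge1}e_h^2 .
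\end{equation}

\paragraph{Proof strategy.}
Removing a Gaussian component that does not depend on $\theta$, an idea taken
from~\cite{IR}, reduces Theorem~\ref{thm:info} to $\Sigma=a\,\mathrm{Id}$. The
inputs are then independent given the transcript, and the score is a quadratic
form in their posterior means. Interaction can make these means dependent. We
replace them by noisier variables whose relevant mixed moments are those of
independent variables. The minimax bound then follows from the van Trees
inequality, following the approach of~\cite{BL} to Pinsker's theorem.

\subsection{Matching upper bound: construction of the estimator}\label{sec:constr}

For $x\in[-1,1]$, let $\mathrm{RR}(x)$ equal $\pm1$ with probabilities
$(1\pm\tau x)/2$. This randomized response is $\alpha$-LDP. Call a kernel from
$\R$ to $\R$ \emph{odd} if its output at $-x$ has the law of minus its output
at $x$. For the outputs $Y_1,\dots,Y_m$ of $m$ consecutive users, write
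\[
\hat c(h)=\frac1{m-h}\sum_{j=1}^{m-h}Y_jY_{j+h}.
\]

\paragraph{Pilot estimators.}
These are variants of the threshold and sign estimators of~\cite{IR}. They use two
groups of $m$ consecutive users. The first group releases
$\mathrm{RR}(\sgn(|X_i|-1))$. These messages have mean $\tau q(\gamma_f(0))$, where
$q(v)=3-4\Phi(v^{-1/2})$ and $\Phi$ is the standard normal distribution function.
Divide their average by $\tau$, project onto $q([C_0^{-1},C_0])$ and apply
$q^{-1}$. Call the result $\hat\gamma$. The second group releases
$\mathrm{RR}(\sgn X_i)$. From its messages, form
\[
\hat z_h=\frac{\pi\,\hat c(h)}{2\tau^2},\qquad \check\rho(h)=\sin\hat z_h .
\]

\begin{proposition}\label{prop:pilot}
For $f\in\F$ and $1\le h\le m/2$, we have $\E\hat z_h=\arcsin\rho_f(h)$ and
\[
\E(\hat\gamma-\gamma_f(0))^2\le\frac C{m\tau^2},\qquad
\E(\check\rho(h)-\rho_f(h))^2\le\Var\hat z_h\le\frac C{m\tau^4}.
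\]
\end{proposition}

Any estimates $\hat\rho(h)$ of the autocorrelations yield the estimator
\begin{equation}\label{eq:fhat}
\hat f(\lambda)=\frac{\hat\gamma}{2\pi}
\Big(1+2\sum_{h\ge1}\hat\rho(h)\cos(h\lambda)\Big).
\end{equation}
Truncating $\check\rho$ gives the optimal rate. To reach the constant, we keep the
pilot groups small and use them only for the scale and the low lags.

\paragraph{The efficient estimator.}
Fix a small $\varepsilon>0$. Let $m=\lfloor\varepsilon N\rfloor$ and
$\delta=\varepsilon^{2s+1}$, and define $H$ by
\[
a_sH^{2s+1}=nR,\qquad a_s=\frac{s}{(s+1)(2s+1)} .
\]
Let $K^*$ be the odd kernel of Lemma~\ref{lem:kernel} below, with information
$\kappa'\ge(1-\varepsilon)\kappa$. Draw a public variable $\xi$, uniform on
$[-1,1]$, and set $\tilde\sigma=\hat\gamma^{1/2}e^{\delta\xi}$. The remaining
$N-2m$ users release $Y_i\sim K^*(\cdot\mid X_i/\tilde\sigma)$. With $\hat c$
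computed from this third group, put
\begin{equation}\label{eq:rhohat}
\bar\rho(h)=
\begin{cases}
\check\rho(h), & 1\le h\le\varepsilon^2H,\\
w_h\,\hat c(h)/\kappa', & \varepsilon^2H<h<H,\\
0, & h\ge H,
\end{cases}
\qquad\quad w_h=\big(1-(h/H)^s\big)_+ .
\end{equation}
Let $\hat\rho$ be the projection of $\bar\rho$ onto the ball of radius $\sqrt R$ in
$\ell^2$, and define $\hat f$ by~\eqref{eq:fhat}.

Each user applies one $\alpha$-LDP kernel, so~\eqref{eq:ldp} holds. For
$\alpha\le1.04$ we take $K^*(\cdot\mid x)$ to be the law of $\mathrm{RR}(\sgn x)$.
Then $\tilde\sigma$ plays no role and the mechanism is non-interactive.

\section{Related problems and open questions}\label{sec:related}

\subsection{Range of validity of the exact formula}

The formula $\Rst$ reflects the difficulty of estimation near white noise. Spending
part of the Sobolev radius on low lags can make the problem harder.

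\begin{proposition}\label{prop:range}
We have $\liminf_{N\to\infty}\Rint/\Rst>1$ in each of the following cases:
\begin{enumerate}[label=(\roman*),nosep]
\item $2sC_1^2>1$, and $\alpha$ is fixed and large enough;
\item $\alpha$ and $s$ are arbitrary and fixed, and $C_1$ is large enough.
\end{enumerate}
\end{proposition}

Together with Theorem~\ref{thm:main}, this shows that $\Rint\sim\Rst$ holds for
every fixed $\alpha$ \emph{if and only if} $2sC_1^2\le1$.

\subsection{Pointwise spectral density estimation}

For the estimation of $f(\lambda_0)$, a non-interactive upper bound with
logarithmic losses is given in~\cite{BKK}. The rate below was conjectured
in~\cite[Section~3.4]{IR}, where the lower bound is posed as an open problem.

\begin{proposition}\label{prop:point}
Let $s>1/2$. For all $N\ge2$, $\alpha>0$ and $\lambda_0\in[-\pi,\pi]$,
\[
c\,\big(1\wedge n^{-\frac{2s-1}{2s}}\big)\ \le\
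\inf_K\inf_{\hat g}\sup_{f\in\F}\E_{f,K}\big(\hat g(Z)-f(\lambda_0)\big)^2
\ \le\ C\,\big(1\wedge n^{-\frac{2s-1}{2s}}\big),
\]
whether $K$ ranges over all $\alpha$-LDP protocols or over non-interactive ones.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:related}.

\subsection{Open questions}

We do not know the exact constant when $2sC_1^2\tau^4>1$, nor the precise
threshold in $C_1$ at a given $\alpha$. Both seem to require the optimal protocol
at a non-white spectral density. For $\alpha>1.04$ we give no closed form for
$\kappa_\alpha$, and we do not know whether the constant can always be reached
without interaction. Finally, our estimator uses $s$ and $C_1$, and adaptation
with the exact constant remains open.

\section{Main technical tools}\label{sec:tools}

\subsection{Structure of private transcripts}

The lemmas of this subsection are proved in Appendix~\ref{app:privacy}. Call a
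function $L:\R\to[0,\infty)$ \emph{admissible} if
$0<\operatorname{ess\,sup}L\le e^\alpha\operatorname{ess\,inf}L<\infty$.

\begin{lemma}[Product form]\label{lem:product}
For every $\alpha$-LDP protocol there are a probability measure $\nu$ and
measurable functions $\ell_i$ such that
$K(dz\mid x)=\prod_{i=1}^N\ell_i(x_i,z)\,\nu(dz)$ for all $x$. For $\nu$-almost
every $z$, each $\ell_i(\cdot,z)$ is admissible and lies almost everywhere in
$[e^{-\alpha},e^\alpha]$.
\end{lemma}

The next lemma bounds a squared posterior mean by a \emph{linear} functional of
the posterior, at no cost on average.

\begin{lemma}[Dual function]\label{lem:dual}
For every $\varepsilon>0$ there is a bounded measurable $\psi$ with
$\E\psi(U)\le\kappa+\varepsilon$ such that
\[
\big(\E[UL(U)]\big)^2\le\E[\psi(U)L(U)]
\qquad\text{for all admissible $L$ with $\E L(U)=1$.}
\]
\end{lemma}

\begin{lemma}[Nearly optimal odd kernels]\label{lem:kernel}
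We have $\frac2\pi\tau^2\le\kappa\le\tau^2$. For every $\varepsilon\in(0,1/2)$ there
are $\kappa'\in[(1-\varepsilon)\kappa,\kappa]$ and an odd $\alpha$-LDP kernel $K^*$
whose output $Y$ on input $U$ satisfies
\[
\E Y^2=1,\qquad \E[UY]=\sqrt{\kappa'},\qquad \E Y^8\le B_0,\qquad
\E[Y\mid U=x]^2\le\tau^2\,\E[Y^2\mid U=x]\ \text{ for all }x,
\]
where $B_0$ is universal. For $\alpha\le1.04$ one may take $Y=\mathrm{RR}(\sgn U)$.
\end{lemma}

\subsection{Contraction of multilinear polynomials}

\begin{proposition}\label{prop:multi}
Let $Z$ be the transcript of an $\alpha$-LDP protocol run on independent standard
Gaussian inputs $U_1,\dots,U_N$. For every polynomial
$Q(u)=\sum_{S\subseteq[N]}q_S\prod_{i\in S}u_i$,
\[
\E\big[\E[Q(U_{1:N})\mid Z]^2\big]\le\sum_{S\subseteq[N]}\kappa^{|S|}q_S^2 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:product}, the $U_i$ are independent given $Z$, and their
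posterior densities with respect to $\mathcal N(0,1)$ are admissible. Take $\psi$
from Lemma~\ref{lem:dual} and put
\[
\mu_i=\E[U_i\mid Z],\qquad \psi_i=\E[\psi(U_i)\mid Z]\ge\mu_i^2,\qquad
W_i=\mu_i+\zeta_i\sqrt{\psi_i-\mu_i^2},
\]
where the $\zeta_i$ are uniform signs, independent of each other and of everything
else. Given $Z$, the $W_i$ are independent, with means $\mu_i$ and second moments
$\psi_i$. Since $Q$ is multilinear,
\[
\E[Q(U_{1:N})\mid Z]=Q(\mu_{1:N})=\E[Q(W_{1:N})\mid Z].
\]
By Jensen's inequality it suffices to bound $\E Q(W_{1:N})^2$. For
$S,S'\subseteq[N]$, conditional independence, first of the $W_i$ and then of the
$U_i$, gives
\[
\E\Big[\prod_{i\in S}W_i\prod_{i\in S'}W_i\Big]
=\E\Big[\prod_{i\in S\triangle S'}\mu_i\prod_{j\in S\cap S'}\psi_j\Big]
=\E\Big[\prod_{i\in S\triangle S'}U_i\prod_{j\in S\cap S'}\psi(U_j)\Big].
\]
The last expression does not involve the protocol. It vanishes if $S\ne S'$ and
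equals $(\E\psi(U))^{|S|}$ if $S=S'$. Hence
$\E Q(W_{1:N})^2\le\sum_S(\kappa+\varepsilon)^{|S|}q_S^2$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Bounds for Gaussian processes}\label{sec:gauss}

In this subsection $X$ has unit variance and autocorrelation $\rho=\rho_f$, with
$f\in\F$. The proofs are in Appendix~\ref{app:gauss}. The first bound is a version
of inequalities of Kolmogorov and Rozanov~\cite{KR} and Arcones~\cite{Arc}. The
squares on its right-hand side are what allow $s\le1/2$.

\begin{lemma}\label{lem:even}
Let $I,J\subset\Z$ have at most two elements each. Let $F(X_I)$ and $G(X_J)$ be
square integrable, with $F(-x)=F(x)$. Then
\[
|\Cov(F(X_I),G(X_J))|\le C\,\|F(X_I)\|_2\,\|G(X_J)\|_2
\sum_{i\in I,\,j\in J}\rho(i-j)^2 .
\]
\end{lemma}

Now apply one odd kernel independently to each $X_i$, and assume that the outputs
satisfy $\E Y_i^4\le B$. Write $c(h)=\E Y_0Y_h$ and $\phi(x)=\E[Y_0\mid X_0=x]$.
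Let $\phi_k$ be the coefficients of $\phi$ in the orthonormal Hermite basis. Since
$\phi$ is odd, Mehler's formula gives $c(h)=\sum_{k\text{ odd}}\phi_k^2\rho(h)^k$ for
$h\ne0$. Therefore
\begin{equation}\label{eq:mehler}
|c(h)|\le\|\phi\|_2^2\,|\rho(h)|,\qquad
|c(h)-\phi_1^2\rho(h)|\le\|\phi\|_2^2\,|\rho(h)|^3\qquad(h\ne0),
\end{equation}
where $\|\phi\|_2^2=\E\phi(U)^2$.

\begin{proposition}\label{prop:var}
For a group of $m$ users and $1\le h<m$, the following bounds hold, with $C$ and
$\epsilon_h$ depending only on $(B,C_1,s)$.
\begin{enumerate}[label=(\alph*)]
\item $(m-h)\Var\hat c(h)\le C$.
\item $(m-h)\Var\hat c(h)\le\sum_{d\in\Z}c(d)^2+\epsilon_h$, where
$\epsilon_h\to0$ as $h\to\infty$.
\item If $s>1/2$, $1\le H\le m/2$ and $|b_h|\le1$, then
$\Var\big(\sum_{h\le H}b_h\hat c(h)\big)\le CH/m$.
\end{enumerate}
\end{proposition}

\section{Proof of the lower bound}\label{sec:lower}

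\subsection{Proof of Theorem~\ref{thm:info}}

By Lemma~\ref{lem:product}, the transcript has $\nu$-density
$p_\Sigma(z)=\E\prod_i\ell_i(X_i,z)\in[e^{-N\alpha},e^{N\alpha}]$. The integrand is
bounded, so $p_\Sigma(z)$ is smooth in $\Sigma\succ0$, with derivatives that are
locally bounded uniformly in $z$.

For small $\theta$, write $X_{1:N}=\sqrt a\,U_{1:N}+V$, where
$U_{1:N}\sim\mathcal N(0,\mathrm{Id}+\theta G/a)$ and
$V\sim\mathcal N(0,\Sigma-a\,\mathrm{Id})$ are independent. Since $G$ has zero
diagonal, the score of $U_{1:N}$ at $\theta=0$ is
\[
Q(U_{1:N})=\frac1a\sum_{i<j}G_{ij}U_iU_j .
\]
Differentiation under the integral shows that the score of $Z$ is
$\E[Q(U_{1:N})\mid Z]$. By Jensen's inequality,
$I_K(\Sigma;G)\le\E\big[\E[Q(U_{1:N})\mid Z,V]^2\big]$. Given $V=v$, the transcript
is produced from $U_{1:N}$ by the $\alpha$-LDP protocol
$u\mapsto K(\cdot\mid\sqrt a\,u+v)$. Proposition~\ref{prop:multi} now gives the
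bound.

If $\Sigma=a\,\mathrm{Id}$, let every user apply the same kernel to $X_i/\sqrt a$.
The posterior means $\mu_i$ are then i.i.d.\ and centered, with a variance $\kappa'$
that can be taken arbitrarily close to $\kappa$. The score $Q(\mu_{1:N})$ has
variance $\kappa'^2a^{-2}\sum_{i<j}G_{ij}^2$. \qed

\subsection{Proof of the lower bounds in Theorem~\ref{thm:main}}

We use the van Trees inequality~\cite{GL}. Let $w$ be a Lipschitz prior density
with compact support, on which the covariance $\Sigma_\theta$ is affine in $\theta$
and positive definite. Let $I(\theta)$ be the information matrix of the transcript.
Then every estimator satisfies
\begin{equation}\label{eq:vt}
\E(\hat\theta-\theta)(\hat\theta-\theta)^\top\succeq
\Big(\int I(\theta)w(\theta)\,d\theta+I_w\Big)^{-1},\qquad
I_w=\int_{w>0}\frac{\nabla w\nabla w^\top}{w}.
\end{equation}
Indeed, the joint score $S=\nabla_\theta\log(w\,p_{\Sigma_\theta})$ satisfies
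$\E(\hat\theta-\theta)S^\top=\mathrm{Id}$ by integration by parts, and
\eqref{eq:vt} is the matrix Cauchy--Schwarz inequality. In dimension one, if
$I(\theta)\le\bar I$ on $[-\theta_0,\theta_0]$, the squared-cosine prior gives
\begin{equation}\label{eq:vt1}
\sup_{|\theta|\le\theta_0}\E(\hat\theta-\theta)^2\ge(\bar I+\pi^2/\theta_0^2)^{-1}.
\end{equation}

Theorem~\ref{thm:main} needs the next lemma only for $M=0$. The case $M\ge1$ is
used for Proposition~\ref{prop:range}.

\begin{lemma}\label{lem:pinsker}
Fix a unit vector $(b_0,\dots,b_M)\in\R^{M+1}$. Let
$f_0(\lambda)=\frac{C_0}{2\pi}\big|\sum_kb_ke^{ik\lambda}\big|^2$ have
autocorrelation $\rho_0$, and put
\[
A=\sum_{k\in\Z}\rho_0(k)^2,\qquad R_0=R-\sum_{k\ge1}k^{2s}\rho_0(k)^2 .
\]
Assume that $R_0>0$. Let $\bar n=n$ if $M=0$, and $\bar n=N+M$ otherwise. As
$\bar n\to\infty$, uniformly in $\alpha$,
\[
\Rint\ge(1-o(1))\,\frac{C_0^2}\pi\,P_s\,R_0^{1-\beta}(A/\bar n)^\beta .
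\]
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/4)$ and any $\alpha$-LDP protocol. In this proof, constants may
also depend on $\eta$ and $f_0$.

\step{Step 1: A finite-dimensional submodel.}
Define $H$ by $a_sAH^{2s+1}=(1-\eta)^3\bar nR_0$, and let $J$ be the set of integers
in $[\eta H,(1-\eta)H]$. We may assume that $\eta H>2M$. For $\theta\in\R^J$, set
\[
g_\theta(\lambda)=2\sum_{h\in J}\theta_h\cos(h\lambda),\qquad
f_\theta=f_0\,(1+g_\theta).
\]
Then $\gamma_{f_\theta}(0)=C_0$. The autocorrelation at lag $k$ is $\rho_0(k)$ for
$1\le k\le M$, and $(\rho_0*\theta)_k=\sum_h\rho_0(k-h)\theta_h$ for $k>M$. Consider
the norm
\[
\|\theta\|_*=\max\Big\{\Big(R_0^{-1}\sum_{k>M}k^{2s}(\rho_0*\theta)_k^2\Big)^{1/2},\
\eta^{-1}\|g_\theta\|_\infty\Big\}.
\]
If $\|\theta\|_*\le1$, then $f_\theta\in\F$. Since $\bar n\asymp H^{2s+1}$, comparison
with the Euclidean norm gives
\begin{equation}\label{eq:norm}
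\|\theta\|_*^2\le C(H^{2s}+H)|\theta|^2=o(\bar n)\,|\theta|^2 .
\end{equation}

\step{Step 2: Information of the transcript.}
If $\|\theta\|_*\le1$, then $I(\theta)\preceq(1-\eta)^{-2}\bar n\,\mathrm{Id}$. For $M=0$,
this is~\eqref{eq:toeplitz} with $a=(1-\eta)C_0$.

For $M\ge1$, the vector $X_{1:N}$ is a fixed linear image of $N+M$ consecutive
values of a process with spectral density $(1+g_\theta)/(2\pi)$. Their covariance
matrix satisfies $\Gamma\succeq(1-\eta)\mathrm{Id}$. Their information in a direction
$e\in\R^J$ is $\frac12\operatorname{tr}((\Gamma^{-1}G)^2)$, with $G_{ij}=e_{|i-j|}$.
This is at most $(1-\eta)^{-2}(N+M)|e|^2$, and the transcript has no more
information.

\step{Step 3: The prior.}
Let $\varphi$ be the density under which the $\theta_h$ are independent centered
Gaussian variables with variances
\[
v_h=\bar n^{-1}\big((H/h)^s-1\big)\asymp\bar n^{-1}.
\]
We claim that $\|\theta\|_*\le1-\eta$ with $\varphi$-probability tending to one.

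Since $\int_0^1(x^s-x^{2s})\,dx=a_s$, the quadratic form
$\sum_kk^{2s}(\rho_0*\theta)_k^2$ has mean
\[
(1+o(1))\,A\sum_{h\in J}h^{2s}v_h\le(1+o(1))(1-\eta)^3R_0 .
\]
Its variance is at most twice its mean times $CH^{2s}\max_hv_h$, which is
$O(1/H)$. Next, $g_\theta(\lambda)$ is Gaussian with variance $O(H^{-2s})$. By
Bernstein's inequality for trigonometric polynomials, $\|g_\theta\|_\infty$ is at
most twice the maximum of $|g_\theta|$ over a grid of $O(H)$ points. A union bound
shows that $\|g_\theta\|_\infty\to0$ in probability. The claim follows.

Let $\chi(\theta)=1\wedge\eta^{-1}(1-\|\theta\|_*)_+$ and
$w=\chi^2\varphi/\int\chi^2\varphi$. This prior is Lipschitz and supported in
$\{\|\theta\|_*\le1\}$. The claim gives $\int\chi^2\varphi\to1$, and~\eqref{eq:norm}
gives $|\nabla\chi|=o(\sqrt{\bar n})$. Hence, uniformly over unit vectors $e$,
\[
e^\top I_we\le(1+o(1))\int(\chi\,\partial_e\log\varphi+2\partial_e\chi)^2\varphi
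\le(1+o(1))\sum_{h\in J}\frac{e_h^2}{v_h}.
\]

\step{Step 4: Conclusion.}
Projecting $\hat f$ onto the affine space $\{f_\theta:\theta\in\R^J\}$ can only reduce
the loss, so we may assume that $\hat f=f_{\hat\theta}$. The loss is then
$\frac{C_0^2}\pi|\rho_0*(\hat\theta-\theta)|^2$. The matrix of the form
$|\rho_0*\cdot|^2$ is positive semidefinite, with diagonal entries $A$. Moreover,
$(\bar n+1/v_h)^{-1}=\bar n^{-1}(1-(h/H)^s)$. By~\eqref{eq:vt} and Steps 2 and 3, the
Bayes risk is at least
\[
(1-o(1))(1-\eta)^2\,\frac{C_0^2}\pi\,\frac{AH}{\bar n}\int_\eta^{1-\eta}(1-x^s)\,dx .
\]
Substitute the value of $H$ and let $\eta\to0$. The lemma follows because
$\frac s{s+1}a_s^{-1/(2s+1)}=P_s$.
\end{proof}

With $M=0$ we have $A=1$ and $R_0=R$. This proves the lower bounds in parts (ii) and
(iii), and the one in part (i) for $n\ge n_0(C_0,C_1,s)$.

For $n<n_0$, consider $f_\theta=(1+2\theta\cos\lambda)/(2\pi)$ with
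$|\theta|\le\frac14\wedge\sqrt R$. These densities belong to $\F$, and the
information is at most $4n$ by~\eqref{eq:toeplitz}. Then~\eqref{eq:vt1} gives
$\Rint\ge c/(1+n_0)$. \qed

\section{Proof of the upper bound}\label{sec:upper}

Fix $f\in\F$, and write $\rho=\rho_f$ and $\sigma^2=\gamma_f(0)$. Note that
$n\le N\tau^4\le N$.

\subsection{Proof of Proposition~\ref{prop:pilot}}

The function $x\mapsto\sgn(|x|-1)$ is even. By Lemma~\ref{lem:even}, the average of
the first group therefore has variance at most $C/m$. Projection does not increase
the error, and $q^{-1}$ is Lipschitz on $q([C_0^{-1},C_0])$. This proves the bound
for $\hat\gamma$.

For the second group, the arcsine identity gives
$c(h)=\frac2\pi\tau^2\arcsin\rho(h)$. The remaining bounds follow from
Proposition~\ref{prop:var}(a) with $B=1$, because the sine is $1$-Lipschitz. \qed

\subsection{Proof of the upper bounds in Theorem~\ref{thm:main}}

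Let $\Delta=\sum_{h\ge1}(\hat\rho(h)-\rho(h))^2$. We have $\hat\gamma\le C_0$ and
$\|f/\sigma^2\|\le C$. By Parseval's identity, Minkowski's inequality and
Proposition~\ref{prop:pilot}, the estimator~\eqref{eq:fhat} satisfies
\begin{equation}\label{eq:split}
\big(\E\|\hat f-f\|^2\big)^{1/2}\le
\Big(\frac{C_0^2}\pi\,\E\Delta\Big)^{1/2}+\frac C{\sqrt{m\tau^2}} .
\end{equation}

\textit{Part (i).} For bounded $n$, use $\hat f=0$. For large $n$, take
$m=\lfloor N/2\rfloor$, and set $\hat\rho(h)=\check\rho(h)$ for
$h\le n^{1/(2s+1)}$ and $\hat\rho(h)=0$ beyond. All these lags are at most $m/2$.
The variance and the truncation bias in $\E\Delta$ are both at most
$Cn^{-\beta}$, and~\eqref{eq:split} concludes.

\smallskip
\textit{Parts (ii) and (iii).} We analyze the efficient estimator of
Section~\ref{sec:constr}. Take $\varepsilon$ small, and then $n$ large depending on
$(\varepsilon,C_0,C_1,s)$. Note that $H=o(N)$. The constants in $O(\cdot)$ depend
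only on $(C_0,C_1,s)$. In Steps 1 and 2, we replace $\tilde\sigma$ by a
deterministic value for which $\omega=\sigma/\tilde\sigma$ satisfies
$|\log\omega|\le2\delta$.

\step{Step 1: Moments of the third group.}
The input of $K^*$ has the law of $\omega U$. Let $D_\omega$ be the density of this law
with respect to $\mathcal N(0,1)$. A direct computation gives
$\|(1+|U|)(D_\omega(U)-1)\|_2=O(\delta)$.

Let $\phi^*(x)$ be the mean of $K^*(\cdot\mid x)$. In the notation of
Section~\ref{sec:gauss}, $\phi(x)=\phi^*(\omega x)$. Lemma~\ref{lem:kernel} and the
Cauchy--Schwarz inequality give
\[
c(0)=1+O(\delta),\qquad \E Y_0^4=O(1),\qquad \|\phi\|_2^2\le\tau^2(1+O(\delta)).
\]
Since $\|\phi^*\|_2\le\tau=O(\sqrt{\kappa'})$, they also give
\[
\phi_1=\omega^{-1}\,\E[U\phi^*(U)D_\omega(U)]=\sqrt{\kappa'}\,(1+O(\delta)).
\]
Put
\[
R_1=\sum_{1\le h\le\varepsilon^2H}\rho(h)^2,\qquad
R_2=\sum_{h>\varepsilon^2H}h^{2s}\rho(h)^2,\qquad\text{so that } R_1+R_2\le R .
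\]
For large $n$ we have $\sum_{h>\varepsilon^2H}\rho(h)^2\le\delta$. By~\eqref{eq:mehler}
and Proposition~\ref{prop:var}(b), uniformly in $\varepsilon^2H<h<H$,
\begin{equation}\label{eq:moments}
\E\frac{\hat c(h)}{\kappa'}=\rho(h)(1+O(\delta)),\qquad
\Var\frac{\hat c(h)}{\kappa'}\le\frac{1+2\tau^4R_1+O(\varepsilon)}n .
\end{equation}

\step{Step 2: Risk for a deterministic scale.}
The definition of $H$ gives $r_n=\frac s{s+1}H/n$, and hence
\[
RH^{-2s}=(1-\beta)r_n,\qquad
\frac1n\sum_{h\ge1}w_h^2\le\frac Hn\int_0^1(1-x^s)^2dx=\beta r_n .
\]
The sequence $\rho$ lies in the ball onto which we project, so it suffices to bound
the risk of $\bar\rho$. By Proposition~\ref{prop:pilot}, the lags
$h\le\varepsilon^2H$ contribute at most
$C\varepsilon^2H/(\varepsilon n)=O(\varepsilon)r_n$.

For the other lags, $1-w_h\le(h/H)^s$. By~\eqref{eq:moments}, the $\ell^2$ norm of their
bias is at most
\[
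H^{-s}\sqrt{R_2}+C\delta(\varepsilon^2H)^{-s}=H^{-s}\big(\sqrt{R_2}+C\varepsilon\big).
\]
Adding their variances and using $R_1+R_2\le R$, we obtain
\begin{equation}\label{eq:fixed}
\E\Delta\le r_n\Big[(1-\beta)\frac{R_2}R+\beta(1+2\tau^4R_1)+O(\varepsilon)\Big]
\le r_n\,[\Lambda+O(\varepsilon)],
\end{equation}
where $\Lambda=\max\{1,\beta(1+C_1^2\tau^4)\}$.

\step{Step 3: The estimated scale.}
The pilot $\hat\gamma$ is not independent of the data of the third group. The public
variable $\xi$ removes this difficulty. Let $\mathcal D$ consist of $X$ and the pilot
messages, and set
\[
g(y,\mathcal D)=\E[\Delta\mid\mathcal D,\ \log\tilde\sigma=y],\qquad
\Omega=\big\{|\tfrac12\log\hat\gamma-\log\sigma|\le\delta^2\big\}.
\]
Here $g$ is defined for every $y$ by running the third group at scale $e^y$. Thus
$\E g(y,\mathcal D)$ is the risk for that deterministic scale.

Given $\mathcal D$, the variable $\log\tilde\sigma$ is uniform on an interval of length
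$2\delta$. On $\Omega$, this interval lies within distance $\delta+\delta^2$ of
$\log\sigma$. Since $g\ge0$, the bound~\eqref{eq:fixed} yields
\[
\E[\Delta\mathbf 1_\Omega]\le\frac1{2\delta}
\int_{|y-\log\sigma|\le\delta+\delta^2}\E g(y,\mathcal D)\,dy
\le r_n\,[\Lambda+O(\varepsilon)].
\]
We always have $\Delta\le4R$. By Markov's inequality and
Proposition~\ref{prop:pilot}, $\mathbb P(\Omega^c)\le C/(\delta^4\varepsilon n)=o(r_n)$.
The square of the last term in~\eqref{eq:split} is also $o(r_n)$.

The risk is therefore at most $(\Lambda+O(\varepsilon))\Rst$ for large $n$, uniformly in
$f$ and $\alpha$. Letting $\varepsilon\to0$ proves (ii). For $\alpha\le1.04$ the mechanism is
non-interactive, which proves (iii). \qed

\appendix

\section{Proofs of Lemmas~\ref{lem:product}, \ref{lem:dual} and~\ref{lem:kernel}}
\label{app:privacy}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Take $\nu=K(\cdot\mid0)$. Let $d_k(u,z_{1:k})$ be the density of the absolutely
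continuous part of $K_k(\cdot\mid u,z_{1:k-1})$ with respect to
$K_k(\cdot\mid0,z_{1:k-1})$. The spaces are standard Borel, so $d_k$ can be chosen
jointly measurable, with $d_k(0,\cdot)=1$. Set
\[
\ell_i(u,z)=\prod_{k:\ i_k(z_{1:k-1})=i}d_k(u,z_{1:k}).
\]
By~\eqref{eq:ldp}, $K(\cdot\mid x)\ll\nu$ for every $x$. By the chain rule for
Radon--Nikodym derivatives, its density is
$\prod_kd_k(x_{i_k},z_{1:k})=\prod_i\ell_i(x_i,z)$.

In particular, $\ell_i(u,\cdot)$ is the density when $x_i=u$ and the other inputs are
zero. For each $(u,u')$, condition~\eqref{eq:ldp} thus gives
$\ell_i(u,\cdot)\le e^\alpha\ell_i(u',\cdot)$ and
$e^{-\alpha}\le\ell_i(u,\cdot)\le e^\alpha$, $\nu$-almost everywhere. Fubini's theorem
completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Partition $\R$ into intervals $B_1,\dots,B_d$ with $p_j=\mathbb P(U\in B_j)>0$. Let
$\bar u_j=\E[U\mid U\in B_j]$, and let $\bar U=\bar u_j$ on $\{U\in B_j\}$. Choose the
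partition so that $2e^{2\alpha}\E|U-\bar U|\le\varepsilon$. Define
\[
\mathcal C=\Big\{y\in\R_+^d:\ \sum_jp_jy_j=1,\quad y_j\le e^\alpha y_{j'}\text{ for all }j,j'\Big\},
\qquad \mu(y)=\sum_jp_j\bar u_jy_j .
\]
Let $\Psi$ be the concave envelope of $\mu^2$ on $\mathcal C$. That is, $\Psi(y)$ is the
supremum of $\sum_k\pi_k\mu(y^k)^2$ over finite convex combinations
$y=\sum_k\pi_ky^k$ of points of $\mathcal C$.

If $y=\mathbf 1=(1,\dots,1)$, such a combination defines an $\alpha$-LDP kernel, which
outputs $k$ with probability $\pi_ky_j^k$ on inputs in $B_j$. For this kernel,
$\mathbb P(Z=k)=\pi_k$ and $\E[U\mid Z=k]=\mu(y^k)$. Hence $\Psi(\mathbf 1)\le\kappa$.

The point $\mathbf 1$ is in the relative interior of $\mathcal C$, so $\Psi$ has a supporting
affine function there. Because $\sum_jp_jy_j=1$ on $\mathcal C$, this function can be written
as $y\mapsto\sum_jp_jt_jy_j$. Thus $\sum_jp_jt_j\le\kappa$, and
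$\mu(y)^2\le\sum_jp_jt_jy_j$ on $\mathcal C$. Put $\psi=\varepsilon+\sum_jt_j\mathbf 1_{B_j}$.

Let $L$ be admissible with $\E L(U)=1$. Then $L\le e^\alpha$ almost everywhere, and the
averages $y_j=\E[L(U)\mid U\in B_j]$ form a point of $\mathcal C$. Both $\E[UL(U)]$ and
$\mu(y)=\E[\bar UL(U)]$ are at most $e^\alpha$ in absolute value, and they differ by at
most $e^\alpha\E|U-\bar U|$. Hence
\[
(\E[UL(U)])^2\le\mu(y)^2+\varepsilon\le\E[\psi(U)L(U)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The output $Y=\mathrm{RR}(\sgn U)$ satisfies $\E[U\mid Y]=\tau\sqrt{2/\pi}\,Y$. This gives
$\kappa\ge2\tau^2/\pi$.

Now take any $\alpha$-LDP kernel $K$, with posterior mean $\mu(Z)=\E[U\mid Z]$ and
$\kappa'=\E\mu(Z)^2>0$. On input $x$, draw a uniform sign $\zeta$, then
$Z\sim K(\cdot\mid\zeta x)$, and output $Y=\zeta\mu(Z)/\sqrt{\kappa'}$. This kernel is odd and
$\alpha$-LDP. On input $U$ it satisfies $\E Y^2=1$ and $\E[UY]=\sqrt{\kappa'}$.

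Let $P_x$ be the law of $Y$ on input $x$. Privacy gives
$|P_x-P_{-x}|\le\tau(P_x+P_{-x})$. By oddness,
\[
\Big|\int y\,dP_x\Big|=\frac12\Big|\int y\,d(P_x-P_{-x})\Big|\le\tau\int|y|\,dP_x .
\]
This proves the last inequality of the lemma. It also gives
$\sqrt{\kappa'}=\E[U\,\E[Y\mid U]]\le\tau$, and so $\kappa\le\tau^2$.

Finally, the posterior density of $U$ lies in $[e^{-\alpha},e^\alpha]$, so
$|\mu|\le e^\alpha-1$. Also $\|\mu(Z)\|_8\le\|U\|_8$. Hence $\|\mu(Z)\|_8$ is at most a universal
multiple of $\tau$. Choosing $K$ with $\kappa'\ge(1-\varepsilon)\kappa\ge\tau^2/\pi$ bounds
$\E Y^8$. For $\alpha\le1.04$, the kernel $\mathrm{RR}(\sgn x)$ is odd, has $|Y|=1$, and has
$\kappa'=\kappa$ by~\eqref{eq:kappa}.
\end{proof}

\section{Proofs of Lemma~\ref{lem:even} and Proposition~\ref{prop:var}}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:even}]
The function $\bar f=f/\gamma_f(0)$ is a probability density with
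$\|\bar f\|^2\le(1+C_1^2)/(2\pi)$. The Lebesgue measure of
$\{\lambda:|\cos h\lambda|>1-2\epsilon\}$ does not depend on $h\ne0$, and it tends to zero with
$\epsilon$. By the Cauchy--Schwarz inequality, this set has $\bar f$-mass at most $1/2$ for some
$\epsilon=\epsilon(C_1)>0$. Hence $|\rho(h)|\le1-\epsilon$ for all $h\ne0$.

The covariance matrices of $X_I$ and $X_J$ therefore have eigenvalues at least $\epsilon$.
Their canonical correlations $\varrho_1\ge\varrho_2\ge0$, with $\varrho_2=0$ if $I$ or $J$ is a
singleton, satisfy
\[
\varrho_1^2\le\epsilon^{-2}\sum_{i\in I,\,j\in J}\rho(i-j)^2 .
\]
Expand $F$ and $G$ in orthonormal Hermite polynomials of the canonical variables.
Mehler's formula gives the covariance as
$\sum_{k\ne0}F_kG_k\varrho_1^{k_1}\varrho_2^{k_2}$. Since $F$ is even, only terms with
$k_1+k_2\ge2$ occur. The sum is thus at most $\varrho_1^2\|F\|_2\|G\|_2$ in absolute value.
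\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
For all indices $i,j,k,l$, we have
\begin{equation}\label{eq:pair}
\big|\E Y_iY_jY_kY_l-c(i-j)c(k-l)\big|\le
C\sum_{p\in\{i,j\},\,q\in\{k,l\}}\rho(p-q)^2 .
\end{equation}
If the two index sets meet, this holds because the left side is at most $2B$. Otherwise,
apply Lemma~\ref{lem:even} to the even functions $\E[Y_iY_j\mid X]$ and $\E[Y_kY_l\mid X]$.

\step{Part (a).}
Let $D(d)=\Cov(Y_0Y_h,Y_dY_{d+h})=D(-d)$. Then $(m-h)\Var\hat c(h)\le\sum_d|D(d)|$, and
\eqref{eq:pair} gives
\begin{equation}\label{eq:D}
|D(d)|\le C\big(\rho(d)^2+\rho(d-h)^2+\rho(d+h)^2\big).
\end{equation}
Summing over $d$ proves (a).

\step{Part (b).}
Let $1\le M<h/2$. By~\eqref{eq:D}, the values of $d$ at distance more than $M$ from
$\{0,h,-h\}$ contribute at most $CM^{-2s}$. For the other values we apply~\eqref{eq:pair}
with different pairings, and use $|\rho(k)|+|c(k)|\le C|k|^{-s}$ for $k\ne0$.

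If $|d|\le M$, pairing $\{0,d\}$ with $\{h,h+d\}$ gives $D(d)=c(d)^2+O(h^{-2s})$. If
$|d-h|\le M$, pairing $\{d,h\}$ with $\{0,d+h\}$ gives
\[
D(d)=c(d-h)c(d+h)+O(h^{-2s})=O(h^{-s}).
\]
The case $|d+h|\le M$ is symmetric. Thus
$\sum_d|D(d)|\le\sum_dc(d)^2+C(M^{-2s}+Mh^{-s})$. Let $M\to\infty$ slowly with $h$.

\step{Part (c).}
It suffices to show that $\sum|\Cov(Y_iY_j,Y_kY_l)|\le CmH$, where the sum is over indices in
$[m]$ with $1\le j-i\le H$ and $1\le l-k\le H$. For each quadruple, apply~\eqref{eq:pair} to a
closest pair among the four indices and to the complementary pair.

Consider an error term $\rho(p-q)^2$, with $p$ in the closest pair. Given $p$, $q$ and their
positions in the quadruple, the other member of the closest pair has at most $2|p-q|+1$
possible values. The remaining index then has at most $H$. The errors therefore total at most
$CmH\sum_d(1+|d|)\rho(d)^2\le CmH$, because $2s>1$.

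If the pairing is $\{i,j\},\{k,l\}$, the main term cancels in the covariance. Otherwise two
terms remain. The first is $|c(i-k)c(j-l)|$ or $|c(i-l)c(j-k)|$. The second is
$|c(i-j)c(k-l)|$, and it occurs only when one of $i,j$ is within distance $H$ of one of $k,l$.
Each sums to at most $CmH(\sum_d|c(d)|)^2$. Finally, $\sum_d|c(d)|\le C$ for $s>1/2$,
by~\eqref{eq:mehler} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:related}}\label{app:related}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
For fixed $\alpha$ and $M\ge1$, Lemma~\ref{lem:pinsker} gives
\[
\liminf_{N\to\infty}\Rint/\Rst\ge(\kappa^2A)^\beta(R_0/R)^{1-\beta}.
\]
(i) With $M=1$, the quantity $u=2\rho_0(1)^2=2b_0^2b_1^2$ takes any value in $[0,1/2]$. The bound
equals $\kappa^{2\beta}(1+u)^\beta(1-u/C_1^2)^{1-\beta}$. If $2sC_1^2>1$, the product of the last
two factors exceeds $1$ for small $u>0$. Moreover $\kappa_\alpha\to1$ as $\alpha\to\infty$, as is
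seen by applying randomized response to a fine finite quantization of $U$.

(ii) Take $b_k=(M+1)^{-1/2}$, so that $\rho_0(k)=(1-|k|/(M+1))_+$. Choose $M$ so large that
$\kappa^2A>1$. Then $R_0/R\to1$ as $C_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
\textit{Lower bound.} Let $H=2\vee\lceil n^{1/(2s)}\rceil$ and
\[
f_\theta(\lambda)=\frac1{2\pi}\Big(1+2\theta\sum_{h=1}^H\cos(h\lambda_0)\cos(h\lambda)\Big),
\qquad|\theta|\le\big(\tfrac14\wedge\sqrt R\big)H^{-s-1/2}.
\]
Since $s>1/2$, we have $f_\theta\ge1/(4\pi)$ and $f_\theta\in\F$. By~\eqref{eq:toeplitz}, the
information is at most $4nH\le4H^{2s+1}$. By~\eqref{eq:vt1}, the minimax risk for $\theta$ is at
least $cH^{-2s-1}$.

The inequality $\cos^2x+\cos^22x\ge7/16$, applied to $x=h\lambda_0$ for $h\le H/2$, gives
\[
\partial_\theta f_\theta(\lambda_0)=\frac1\pi\sum_{h=1}^H\cos^2(h\lambda_0)\ge cH .
\]
The minimax risk for $f(\lambda_0)$ is therefore at least $cH^{1-2s}$, as required.

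\step{Upper bound.}
For bounded $n$, use $\hat g=0$. For large $n$, use the pilot groups with
$m=\lfloor N/2\rfloor$, and let $H=\lfloor n^{1/(2s)}\rfloor\le m/2$. Put $z_h=\arcsin\rho_f(h)$ and
$e(z)=\sin z-z$, so that $\rho_f(h)=z_h+e(z_h)$. The function $e$ is $2$-Lipschitz, and
$|e(z_h)|\le C|\rho_f(h)|^3$. Define
\[
\hat g=\frac{\hat\gamma}{2\pi}\Big(1+2\sum_{1\le h\le H}\hat z_h\cos(h\lambda_0)
+2\sum_{1\le h\le\sqrt H}e(\hat z_h)\cos(h\lambda_0)\Big).
\]
The first sum is unbiased for its counterpart with $z_h$, and it has variance at most $CH/n$ by
Proposition~\ref{prop:var}(c). The second sum has mean squared error at most $CH/n$, by
Proposition~\ref{prop:pilot} and Minkowski's inequality. The omitted terms satisfy
\[
\sum_{h>H}|z_h|\le CH^{1/2-s},\qquad\sum_{h>\sqrt H}|e(z_h)|\le CH^{-3s/2}.
\]
Since $\hat\gamma\le C_0$ and $f(\lambda_0)\le C$, the error in $\hat\gamma$ adds at most $C/n$. The risk
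is thus at most $C(H/n+H^{1-2s})\le Cn^{-(2s-1)/(2s)}$.
\end{proof}

\end{document}
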